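\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\feas}{\mathcal{C}}
\newcommand{\REV}{\textnormal{\textsc{Rev}}}
\newcommand{\BREV}{\textnormal{\textsc{BRev}}}
\newcommand{\SREV}{\textnormal{\textsc{SRev}}}
\newcommand{\EXCESS}{\textnormal{EXCESS}}
\newcommand{\REST}{\textnormal{REST}}

\begin{document}

\title{A Short Proof of Approximate Optimality\\ for a Buyer with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller facing one buyer who has independent values for the hyperedges of a hypergraph on the items, subject to a downward-closed constraint. Eden, Feldman, Friedler, Talgam-Cohen and Weinberg showed that if each item lies in at most $d$ hyperedges, then either item pricing or grand bundling is within a factor $4d+16$ of the optimal revenue. We give a short, self-contained proof, and the factor drops to $2d+8$. The proof needs no duality, virtual values, core--tail decomposition or concentration inequality. Its main step is a stopping argument: once one well-chosen hyperedge is deleted, the expected value of the grand bundle is at most four times the bundling revenue.

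We also correct the treatment of free items in the original definition of the item-pricing benchmark, and show that the correction is necessary.
\end{abstract}

\section{Introduction}

A seller with one item and one buyer can do no better than to post a price~\cite{Myerson}. With several items, the best mechanism may be a large menu of lotteries, and it is natural to ask how much is lost by using something simpler. Babaioff et al.~\cite{BILW} proved that for an additive buyer with independent values, either pricing each item or pricing the grand bundle loses only a constant factor. Rubinstein and Weinberg~\cite{RW} did the same for subadditive buyers.

\paragraph{Buyers with Complements.}
Eden et al.~\cite{EFFTW} carried this guarantee beyond subadditivity. Their buyer has independent values for various activities, each of which needs a set of items, and she can use only certain sets of items together. A hiker, say, needs both a stove and fuel to cook, and her backpack holds only so much. If no item is needed by more than $d$ activities, their main theorem~\cite[Theorem~3.2]{EFFTW} states that
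\[
\REV\le(4d+16)\max\{\BREV,\SREV^*\}.
\]
Here $\REV$ is the optimal revenue, $\BREV$ is the revenue from bundling, and $\SREV^*$ is a conservative count of the revenue from item prices. They also show that linear dependence on $d$ is unavoidable.

\paragraph{Main Result.}
We prove from first principles that $\REV\le 2d\,\SREV^*+8\,\BREV$ (Theorem~\ref{thm:main}). The model is unchanged, and the distributions need not be discrete.

One definition needs care. The formula for $\SREV^*$ printed in~\cite{EFFTW} records no revenue at all when the buyer has positive value for the items priced at zero, although the proof given there relies on giving items away. With that formula taken literally, no approximation guarantee holds even for $d=2$ (Section~\ref{sec:lower}). We therefore measure the buyer's willingness to purchase against the option of taking just the free items. This yields a benchmark for which the pricing argument of~\cite{EFFTW} works, and it is still a lower bound on the true item-pricing revenue under every tie-breaking rule.

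\paragraph{Our Techniques.}
The proof in~\cite{EFFTW} builds a dual flow and irons it. One part of the resulting benchmark is bounded through a multi-bidder ``copies'' auction and a posted-price theorem of Chawla et al.~\cite{CHMS}. The other is split into a core and a tail, and the core is handled by Schechtman's concentration inequality. We replace all of this with two observations about $V_{-T}$, the value of the grand bundle when activity $T$ is deleted.

First, if we fix the values of all activities but $T$, then whatever the buyer pays beyond $V_{-T}$ is at most her payment in a single-item mechanism. This holds for every $T$ at once, so we may choose $T$ after seeing all the values. Second, $\min_T V_{-T}$ has a light tail. Reveal the activities one at a time, and delete the one that first brings the value up to $x$. For the others to be worth $2x$, the unrevealed activities must reach $x$ again on their own. So the tail bound $\BREV/x$ gets squared, which makes it integrable.

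It remains to turn prices on activities into prices on items. For this we keep the idea of Eden et al., which is to charge for an activity through an item private to it, and we prove what we need in full.

\subsection{Related Work}

\paragraph{Multi-Dimensional Auction Design.}
Conditioning on some values and charging their contribution to welfare is the marginal-mechanism idea of Hart and Nisan~\cite{HN}. Our term $\min_T V_{-T}$ is a variant of the non-favorite term of Cai, Devanur and Weinberg~\cite{CDW}, who delete the largest coordinate. Paying a threshold once and summing the excesses over it is familiar from prophet inequalities~\cite{SC}. Squaring a tail probability by stopping at a first passage is the device behind the inequality of Hoffmann-J{\o}rgensen~\cite{HJ}.

For an additive buyer, Huang~\cite{Huang} recently proved $\REV\le\SREV+\frac{\pi^2}{6}\BREV$, also without duality or a core--tail decomposition. That paper too fixes all values but one, and it meets the squared tail of the bundle value as the revenue of a two-bidder auction. Giannakopoulos and Hahn~\cite{GH} obtain the factor $2.5$ from a dual bound involving capped values and their excesses. These results use that the seller can collect the sum of the single-item revenues, and that the bundle is worth the sum of the values. Both facts fail under a feasibility constraint, even for $d=1$.

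\paragraph{Agents with Complements.}
Hypergraph valuations were studied for welfare by Abraham et al.~\cite{ABDR}. Cai et al.~\cite{CDGM} study revenue in a different model, with proportional complementarities, using duality and a set of free items. For the present model we know of no earlier proof other than that of~\cite{EFFTW}.

\subsection{Discussion and Future Work}
The simplification comes from letting a stopping time decide which activity to delete. That argument uses only independence, monotonicity and subadditivity over activities, so it may replace concentration bounds elsewhere. It would be interesting to know whether it helps with several buyers.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Buyer Valuations.}
Let $M$ be a finite set of items, $\feas\subseteq 2^M$ a downward-closed family of \emph{feasible} sets, and $E\subseteq\feas$ a family of nonempty \emph{hyperedges} (the activities). The weights $w(T)\ge0$, $T\in E$, are independent random variables, none of them almost surely zero. The buyer's valuation is
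\[
v(S)=\max_{C\subseteq S,\ C\in\feas}\ \sum_{T\in E,\ T\subseteq C}w(T).
\]
Its distribution has \emph{complementarity $d$} if each item lies in at most $d$ hyperedges. We write $x^+=\max\{x,0\}$.

\paragraph{Truthful Mechanisms.}
A mechanism gives a buyer who reports $v$ a random set of items and charges her $p(v)$. Her utility is her expected value minus her payment. The mechanism is \emph{truthful} if an honest report always maximizes her utility and makes it nonnegative. $\REV$ is the supremum of $\Ex[p(v)]$ over truthful mechanisms.

\paragraph{Simple Mechanisms.}
Bundling earns $B=\BREV=\sup_x x\Pr[v(M)\ge x]$. We assume $E\neq\emptyset$, so that $B>0$, and $B<\infty$; otherwise there is nothing to prove.

Given item prices $p_i\ge0$, let $Z$ be the set of free items. The buyer is \emph{willing to purchase} $S$ if
\begin{equation}\label{eq:willing}
v(S)-\sum_{i\in S}p_i>v(Z).
\end{equation}
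Item $i$ is \emph{counted} if she is willing to purchase some set, and all such sets contain $i$. $\SREV^*$ is the supremum, over prices, of the expected total price of the counted items. A counted item belongs to every utility-maximizing set, so item pricing earns at least this much however ties are broken. (The formula in~\cite{EFFTW} has $0$ in place of $v(Z)$. The two agree whenever the free items are worthless, and in particular when all prices are positive.)

\paragraph{Deleting Hyperedges.}
For $F\subseteq E$, let
\[
V(F)=\max_{C\in\feas}\ \sum_{T\in F,\ T\subseteq C}w(T),
\qquad\text{and write}\qquad V_{-T}=V(E\setminus\{T\}).
\]
Then $V(F)$ depends only on the weights in $F$, and $V(F\cup F')\le V(F)+V(F')$. Since $V(F)\le V(E)=v(M)$, we have
\begin{equation}\label{eq:tail}
\Pr[V(F)\ge x]\le B/x\qquad\text{for all $F\subseteq E$ and $x>0$.}
\end{equation}

\section{Our Benchmark and Main Theorem Statement}\label{sec:benchmark}

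Set $t=4B$, and let
\[
r_T=\sup_{y\ge t}\ (y-t)\Pr[w(T)\ge y].
\]
This is the best profit from posting a price for a single good that is worth $w(T)$ and costs $t$ to produce.

\begin{lemma}\label{lem:one}
For every truthful mechanism and every $T\in E$, $\ \Ex\big[(p(v)-V_{-T}-t)^+\big]\le r_T$.
\end{lemma}

\begin{proof}
Condition on all weights except $w(T)$. This fixes $V_{-T}$ and leaves the distribution of $w(T)$ unchanged. Index the buyer's types by $x=w(T)$, with payment $p(x)$ and utility $u(x)\ge0$. For each set that type $x$ may receive, fix a feasible subset that attains her value for it, and let $q(x)$ be the probability that this subset contains $T$. The other hyperedges contribute at most $V_{-T}$ to her value, so
\begin{equation}\label{eq:pay}
p(x)\le V_{-T}+xq(x)-u(x).
\end{equation}
Any type $z$ can report $x$ and use the same subsets, so
\begin{equation}\label{eq:ic}
u(z)\ge u(x)+(z-x)q(x).
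\end{equation}
These are the incentive constraints for a single item, and we apply the usual reduction to a random posted price~\cite{Myerson}. By~\eqref{eq:ic}, the formula $u(z)=\sup_x\,(u(x)+(z-x)q(x))^+$ extends $u$ to all $z\ge0$. The extension is convex with slopes in $[0,1]$, so its right derivative is the distribution function of a random variable $Y\in[0,\infty]$. For each type $x$, the slope $q(x)$ is a subgradient at $x$, so $q(x)\le\Pr[Y\le x]$. Also $u(x)\ge\int_0^x\Pr[Y\le z]\,dz=\Ex[(x-Y)^+]$. Hence
\[
xq(x)-u(x)\ \le\ \Ex_Y\big[Y\cdot\ind[Y\le x]\big]\ \le\ t+\Ex_Y\big[(Y-t)\cdot\ind[t\le Y\le x]\big].
\]
The last expectation is nonnegative, so by~\eqref{eq:pay} it is at least $(p(x)-V_{-T}-t)^+$. Now average over $x=w(T)$, drawn independently of $Y$. Each fixed value of $Y$ contributes at most $r_T$.
\end{proof}

\begin{corollary}\label{cor:benchmark}
$\displaystyle \REV\ \le\ t+\underbrace{\sum_{T\in E}r_T}_{\EXCESS}+\underbrace{\Ex\Big[\min_{T\in E}V_{-T}\Big]}_{\REST}.$
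\end{corollary}

\begin{proof}
For every realization of the weights,
\[
p(v)\le t+\sum_{T\in E}(p(v)-V_{-T}-t)^++\min_{T\in E}V_{-T},
\]
as one sees by keeping only the summand of a minimizing $T$. Take expectations and apply Lemma~\ref{lem:one}.
\end{proof}

Section~\ref{sec:excess} bounds $\EXCESS$ by $2d\,\SREV^*$, and Section~\ref{sec:rest} bounds $\REST$ by $4B$. Together they give the main theorem.

\begin{theorem}\label{thm:main}
If the buyer's distribution has complementarity $d$, then
\[
\REV\ \le\ 2d\,\SREV^*+8\,\BREV\ \le\ (2d+8)\max\{\BREV,\SREV^*\}.
\]
\end{theorem}

\section{Bounding EXCESS}\label{sec:excess}

\begin{proposition}\label{prop:excess}
$\EXCESS\le 2d\,\SREV^*$.
\end{proposition}

Say that $H\subseteq E$ has \emph{private items} if each $T\in H$ contains an item $i_T$ that lies in no other member of $H$. We first price such a family, and then cover $E$ by $d$ of them. The two steps are adapted from Lemma~4.4 and Theorem~4.6 of~\cite{EFFTW}.

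\begin{lemma}\label{lem:private}
If $H$ has private items, then $\sum_{T\in H}r_T\le2\,\SREV^*$.
\end{lemma}

\begin{proof}
Take any numbers $y_T\ge t=4B$. Price each $i_T$ at $y_T-2B\ge2B$, and make all other items free. Fix $T\in H$, and suppose that $w(T)\ge y_T$ and $V_{-T}<2B$. By independence and~\eqref{eq:tail}, this has probability at least $\frac12\Pr[w(T)\ge y_T]$.

We claim that $i_T$ is then counted. A set that omits $i_T$ is worth at most $V_{-T}<2B$. It either lies inside $Z$ or costs at least $2B$, so it fails~\eqref{eq:willing}. The set $T$ satisfies~\eqref{eq:willing}: its only priced item is $i_T$, so it gives utility at least $2B>V_{-T}\ge v(Z)$. This proves the claim, and therefore
\[
\SREV^*\ \ge\ \frac12\sum_{T\in H}(y_T-2B)\Pr[w(T)\ge y_T]\ \ge\ \frac12\sum_{T\in H}(y_T-t)\Pr[w(T)\ge y_T].
\]
Take the supremum over each $y_T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
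Let $H$ be a minimal subfamily of $E$ with the same union as $E$. By minimality, $H$ has private items. Each item covered by $E$ is covered by $H$, so every item lies in at most $d-1$ members of $E\setminus H$. Repeating this on $E\setminus H$, we partition $E$ into at most $d$ families with private items. Apply Lemma~\ref{lem:private} to each.
\end{proof}

\section{Bounding REST}\label{sec:rest}

\begin{proposition}\label{prop:rest}
$\REST\le4\,\BREV$.
\end{proposition}

\begin{proof}
Let $R=\min_TV_{-T}$, list the hyperedges as $T_1,\dots,T_n$, and fix $x>0$. Let $A_k$ be the event that $k$ is the first index with $V(\{T_1,\dots,T_k\})\ge x$. These events partition the event $V(E)\ge x$. If $R\ge2x$, then some $A_k$ occurs, and for this $k$,
\[
2x\le V_{-T_k}\le V(\{T_1,\dots,T_{k-1}\})+V(\{T_{k+1},\dots,T_n\})<x+V(\{T_{k+1},\dots,T_n\}).
\]
The event $A_k$ depends only on the first $k$ weights. So independence and two uses of~\eqref{eq:tail} give
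\[
\Pr[R\ge2x]\le\sum_k\Pr[A_k]\cdot\Pr\big[V(\{T_{k+1},\dots,T_n\})\ge x\big]\le\Pr[V(E)\ge x]\cdot\frac Bx\le\frac{B^2}{x^2}.
\]
Thus $\Ex[R]=2\int_0^\infty\Pr[R\ge2x]\,dx\le2\int_0^\infty\min\{1,B^2/x^2\}\,dx=4B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:benchmark} and Propositions~\ref{prop:excess} and~\ref{prop:rest}, $\REV\le4B+2d\,\SREV^*+4B$.
\end{proof}

\section{A Lower Bound for the Uncorrected Benchmark}\label{sec:lower}

This section justifies the term $v(Z)$ in~\eqref{eq:willing}, and plays no part in the proof above. Let $\SREV^0$ be defined like $\SREV^*$ but with $0$ in place of $v(Z)$, as printed in~\cite[Section~2]{EFFTW}. When $d=1$ our proof takes $H=E$ and prices an item of every hyperedge. Then $v(Z)=0$, so Theorem~\ref{thm:main} holds for $\SREV^0$ as well. For larger $d$ it fails, whatever the constants.

\begin{proposition}
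For every $n\ge2$ there is a distribution with complementarity $2$ and finite support for which $\REV\ge n/3$ and $\max\{\BREV,\SREV^0\}\le2$.
\end{proposition}

\begin{proof}
Let $L=2\cdot4^n+1$. The items are the triples $(a,b,\ell)$ with $a,b\in[n]$, $a\ne b$ and $\ell\in[L]$. There are two kinds of hyperedges. Each \emph{pair} $\{(a,b,\ell),(b,a,\ell)\}$ has weight $1$. The \emph{block} $T_a$ consists of the items with first coordinate $a$. It has weight $4^a$ with probability $4^{-a}$, and weight $0$ otherwise. Every item lies in one pair and one block. Let $\feas$ consist of the subsets of hyperedges. No hyperedge contains another, so $v(S)$ is the largest weight of a hyperedge inside $S$, or $0$ if there is none.

The bundle price $1$ earns $1$, and the price $4^a$ earns at most $4^a\sum_{b\ge a}4^{-b}\le4/3$. So $\BREV\le4/3$. Next, consider the menu that offers each $T_a$ at price $4^a/2$. With probability at least $\frac23\cdot4^{-a}$, the block $T_a$ is the only one with positive weight, and the buyer takes it. So $\REV\ge n/3$.

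Finally, fix item prices. If two pairs each cost less than $1$, they are disjoint sets that always have positive utility, and no item is ever counted. Otherwise any two blocks together cost at least $L-1=2\cdot4^n$, because their union contains $L$ pairs. Hence at most one block, say $T_a$, can ever have positive utility. Whenever some set has positive utility, so does the heaviest hyperedge inside it, and this hyperedge contains all the counted items. If it is a pair, it costs less than $1$. If it is $T_a$, it costs less than $4^a$, and this happens with probability at most $4^{-a}$. So $\SREV^0\le2$.
\end{proof}

\end{document}
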